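\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[2]{{\langle #1 , #2 \rangle}}

\begin{document}

\title[Semibounded canonical systems]{Hardy's inequality and semibounded canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remling and Scarbrough characterized the canonical systems $Ju'=-zHu$ whose spectrum is non-negative and purely
discrete. We give a short proof of their theorem, based on Weyl's criterion, the classical Hardy inequality, and a
piecewise linear test function. The same argument yields their bounds on the bottom of the essential spectrum,
and it extends to systems that are not semibounded.
\end{abstract}
\maketitle

\section{Introduction}
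This paper is concerned with \textit{canonical systems}
\[
Ju'(x) = -zH(x)u(x) , \quad J=\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} ,
\]
on the half line $x\ge 0$, with the boundary condition $u_2(0)=0$. The coefficient function $H(x)\in\R^{2\times 2}$ is
measurable, with $H(x)\ge 0$ and $\operatorname{tr} H(x)=1$.

The underlying Hilbert space $L^2_H$ has the norm $\|f\|^2=\int_0^{\infty}f^*Hf$. Let $\mathcal S$ be the set of pairs
$(f,g)\in L^2_H\oplus L^2_H$ for which $f$ has a representative of the form
\begin{equation}
\label{rel}
f(x) = \begin{pmatrix} k\\ 0\end{pmatrix} + J\int_0^x H(y)g(y)\, dy , \quad k\in\C .
\end{equation}
This is a self-adjoint relation \cite[Chapter 2]{Rembook}. Thus $\mathcal S$ is closed, and it contains the graph of a
self-adjoint operator $S$ in $\overline{D(\mathcal S)}$: for $(f,g)\in\mathcal S$, one obtains $Sf$ by projecting $g$
orthogonally onto this space. We write $\sigma(H)$ and $\sigma_{ess}(H)$ for the spectrum and the essential spectrum of $S$.

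Let $\mathcal C_+$ be the class of all $H$ with $\sigma(H)\subseteq[0,\infty)$. Winkler and Woracek \cite{WW} showed that
$H\in\mathcal C_+$ precisely when
\begin{equation}
\label{phi}
H(x)=e_{\varphi(x)}e_{\varphi(x)}^* , \quad e_{\alpha}=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix},
\end{equation}
for a non-increasing function $\varphi:(0,\infty)\to[-\pi/2,\pi/2]$. Our aim is a simple proof of the main result of
Remling and Scarbrough \cite{RS}, which is formulated in terms of this function.
\begin{Theorem}[{\cite[Theorem 1.4]{RS}}]
\label{Tmain}
For $H\in\mathcal C_+$ and $\varphi$ as in \eqref{phi},
\[
\sigma_{ess}(H)=\emptyset \quad\Longleftrightarrow\quad \lim_{x\to\infty} x(\varphi(x)-\varphi(\infty))=0 .
\]
\end{Theorem}

There are three established routes to this result. The proof in \cite{RS} first develops oscillation theory for the
relation $\mathcal S$ and then compares the Pr{\"u}fer equation with Riccati equations. Romanov and Woracek \cite{RW} obtain
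the theorem from their criterion for general canonical systems. They normalize the system with the help of a square
integrable solution at $z=0$, identify the inverse as an integral operator, and analyze this operator by the dyadic method of
\cite{AJPR}. Finally, one can transform the system into a Krein string (see \cite{KalWW,WW}) and apply the criterion
of Kac and Krein \cite{KK}. That criterion can in turn be derived from weighted Hardy inequalities \cite{Muck} or from
compactness criteria for integral operators \cite{EK,Stu}.

The proof given here needs no oscillation theory, no transformation of the system, and no description of $S^{-1}$.
Once \eqref{phi} is given, the only fact about canonical systems that we use is the self-adjointness of $\mathcal S$.
The simplification comes from working with weakly null sequences in the relation itself. Such sequences do not see finite
dimensional spaces, so the boundary condition and all constants of integration can be ignored. One implication then follows from
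the unweighted Hardy inequality, and the other from a test function. Jumps and intervals of constancy of $\varphi$
need no separate treatment, and neither does a possible eigenvalue at zero.

The individual ingredients have appeared before. The operator $V+V^*$ of Section 3 is the integral operator of \cite{RW},
and splitting such an operator into a compact part and a small tail is a standard device. Test functions of the shape
we use were applied in \cite[Section 4]{RS2} to an auxiliary Schr{\"o}dinger operator. Hardy's inequality is also in the
background of \cite[Section 4]{RS}, as the positivity of $-d^2/dx^2-C/x^2$ for $C<1/4$.

Section 2 adapts Weyl's criterion to our setting. In Section 3, we prove Theorem \ref{Tmain}, directly in its quantitative
form. Section 4 is a supplement: it shows that the method also gives the criterion of \cite{RW}, and it improves a bound
from \cite{RS2}.

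\section{Weyl sequences}
Let $H$ be as in \eqref{phi}. We identify $L^2_H$ with $L^2=L^2(0,\infty)$ through the unitary map
$f\mapsto F=e_{\varphi}^*f$. Since $e_{\alpha}^*Je_{\beta}=\sin(\alpha-\beta)$, condition \eqref{rel} becomes
\[
F(x) = k\cos\varphi(x) + \int_0^x \sin(\varphi(x)-\varphi(y))\,G(y)\, dy .
\]
Put
\[
\psi=\varphi-\varphi(\infty), \quad c=\cos\psi, \quad s=\sin\psi, \quad N=\operatorname{span}\{c,s\} .
\]
Then $\cos\varphi\in N$, and the kernel above equals $s(x)c(y)-c(x)s(y)$. Therefore $\mathcal S$ is a subspace of
finite codimension in
\[
\mathcal T = \left\{ (F,G)\in L^2\oplus L^2 : F - s\int_0^x cG + c\int_0^x sG \in N \right\} ;
\]
indeed, we recover $\mathcal S$ if we replace $N$ by $\C\cos\varphi$ in this definition.

By a \textit{Weyl sequence} we mean a sequence $(F_n,G_n)\in\mathcal T$ such that $\|F_n\|=1$ and $F_n,G_n\to 0$ weakly.
Let
\[
M=\min\{ |t| : t\in\sigma_{ess}(H)\} ,
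\]
with $M=\infty$ if $\sigma_{ess}(H)=\emptyset$. For $H\in\mathcal C_+$, this is the bottom of the essential spectrum.
\begin{Lemma}
\label{LWeyl}
(a) If $M<\infty$, then there is a Weyl sequence with $\|G_n\|\to M$.

(b) Every Weyl sequence satisfies $\liminf\|G_n\|\ge M$.
\end{Lemma}
\begin{proof}
(a) Take $t\in\sigma_{ess}(H)$ with $|t|=M$. Weyl's criterion provides unit vectors $F_n\in D(S)$ with $F_n\to 0$ weakly and
$\|(S-t)F_n\|\to 0$. Set $G_n=SF_n$.

(b) The component of $(F_n,G_n)$ in the finite dimensional space $\mathcal T\ominus\mathcal S$ tends to zero weakly, hence in norm.
After subtracting it, we have $(F_n,G_n)\in\mathcal S$ and $\|F_n\|\to 1$. If $0<t<M$, then the spectral projection $E$ of $S$
for $[-t,t]$ has finite rank. So $\|EF_n\|\to 0$, and
\[
\|G_n\|\ge\|SF_n\|\ge t\,\|(1-E)F_n\|\to t . \qedhere
\]
\end{proof}

\section{The essential spectrum}
We now prove the following bounds, in which $1/0=\infty$ and $1/\infty=0$.
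\begin{Theorem}[{\cite[Theorem 4.1]{RS}}]
\label{Tbounds}
Let $H\in\mathcal C_+$ and $A=\limsup_{x\to\infty}x\psi(x)$. Then
\[
\frac{1}{4A}\le M\le\frac{1}{A} .
\]
\end{Theorem}
In particular, $M=\infty$ if and only if $A=0$, and this is Theorem \ref{Tmain}. We also see that $0\in\sigma_{ess}(H)$ if and only
if $A=\infty$, which is \cite[Theorem 1.5(a)]{RS}.

We will use Hardy's inequality in $L^2$, whose standard proof takes one line:
\begin{equation}
\label{hardy}
\left\| \frac{1}{x}\int_0^x G \right\| = \left\| \int_0^1 G(tx)\, dt \right\| \le \int_0^1 t^{-1/2}\|G\|\, dt = 2\|G\| .
\end{equation}
\begin{proof}[Proof of Theorem \ref{Tbounds}]
\textit{The lower bound.} We may assume that $A$ and $M$ are finite. Then $A_L=\sup_{x>L}x\psi(x)$ is finite for all $L\ge 0$.
Since $0\le s\le\psi$, we have $s\in L^2$, and \eqref{hardy} shows that
\[
(VG)(x)=s(x)\int_0^x cG
\]
defines a bounded operator on $L^2$. Its adjoint is $(V^*G)(x)=c(x)\int_x^{\infty}sG$. The truncation $V_L=\chi_{(0,L)}V$ is
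compact because its kernel is bounded and supported in $[0,L]^2$. By \eqref{hardy} again, $\|V-V_L\|\le 2A_L$.

Take the Weyl sequence from Lemma \ref{LWeyl}(a). By the definition of $\mathcal T$, the functions $F_n-(V+V^*)G_n$ lie in the
finite dimensional space $N\cap L^2$. They tend to zero weakly, hence in norm. Also, $\|(V_L+V_L^*)G_n\|\to 0$ by compactness. Thus
\[
1=\|F_n\|\le 2\|V-V_L\|\,\|G_n\|+o(1)\le 4A_LM+o(1) .
\]
Letting $n\to\infty$ and then $L\to\infty$, we obtain $1\le 4AM$.

\textit{The upper bound.} We may assume that $A>0$. Fix $0<K<A$, and let $a$ be so large that $\psi(a)<\pi/2$ and $c(a)^2A>K$.
On $[a,\infty)$, we have $c\ge c(a)>0$, and $\tau=\tan\psi\ge\psi$ decreases to zero.

For $a<b<R$, let $u$ be the function that rises linearly from $0$ to $1$ on $[a,b]$, equals $1$ on $[b,R]$, falls linearly
to $0$ on $[R,2R]$, and vanishes elsewhere. Define
\begin{equation}
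\label{test}
G=\frac{u'}{c}, \qquad F=su+c\int_x^{\infty}sG ,
\end{equation}
with $G=0$ on $(0,a)$. Both functions are bounded and vanish for $x>2R$, and $u=\int_0^x cG$, so $(F,G)\in\mathcal T$.
An integration by parts gives
\begin{equation}
\label{form}
\ip{F}{G} = \int_a^{\infty}\left( \tau uu' + u'\int_x^{\infty}\tau u' \right) dx = \int_a^{\infty}\tau\, (u^2)'\, dx .
\end{equation}
By the monotonicity of $\tau$ and $c$,
\[
\ip{F}{G}\ge\tau(b)-\tau(R), \qquad c(a)^2\|G\|^2\le\frac{1}{b-a}+\frac{1}{R} .
\]
Since $c(a)^2A>K$, we can choose $b$ with $c(a)^2(b-a)\tau(b)>K$. For large $R$, we then have $\ip{F}{G}>K\|G\|^2$, and hence
$\|F\|>K\|G\|$.

Do this for each large integer $a=n$, and divide by $\|F\|$. We obtain pairs $(F_n,G_n)\in\mathcal T$ with $\|F_n\|=1$ and
$\|G_n\|<1/K$. On $(0,n)$, we have $G_n=0$ and $F_n=k_nc$ with a constant $k_n$. Here $|k_n|^2\int_0^n c^2\le 1$ and
$c(\infty)=1$, so $k_n\to 0$. The bounded sequences $F_n,G_n$ thus tend to zero uniformly on bounded intervals, and therefore weakly.
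Lemma \ref{LWeyl}(b) gives $M\le 1/K$, and we let $K\to A$.
\end{proof}

The proof of Theorem \ref{Tmain} is now complete. The remaining bound of \cite{RS} only requires a different choice of $u$.
\begin{Theorem}[{\cite[Theorem 4.2]{RS}}]
Let $H\in\mathcal C_+$ and $B=\liminf_{x\to\infty}x\psi(x)$. Then $M\le 1/(4B)$.
\end{Theorem}
\begin{proof}
Let $0<K<K'<B$, and take $a$ so large that $\psi(a)<\pi/2$ and $c(a)^2\tau(x)\ge K'/x$ for $x\ge a$. In \eqref{test}, use the
continuous function $u$ that equals $\sqrt{x}-\sqrt{a}$ on $[a,b]$, is constant on $[b,R]$, falls linearly to $0$ on $[R,2R]$,
and vanishes elsewhere. We have $(u^2)'=1-\sqrt{a/x}$ on $(a,b)$ and $u(b)^2\le b$, so \eqref{test} and \eqref{form} give
\begin{align*}
c(a)^2\ip{F}{G} & \ge K'\left(\log\frac{b}{a}-2\right)-b\tau(R), \\
c(a)^2\|G\|^2 & \le \frac14\log\frac{b}{a}+\frac{b}{R} .
\end{align*}
Taking first $b$ and then $R$ large, we obtain $\|F\|>4K\|G\|$. The last paragraph of the previous proof now shows that
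$M\le 1/(4K)$.
\end{proof}

\section{General canonical systems}
We now drop the assumption that $H\in\mathcal C_+$. As in \cite{RS2,RW}, we suppose that $L^2_H$ contains a constant unit vector
$q\in\R^2$. If there is no such vector, then $M=0$ \cite[Theorem 3.8(b)]{Rembook}.
\begin{Theorem}
Let $W(x)=\int_x^{\infty}q^*Hq$ and $\Lambda=\limsup_{x\to\infty}xW(x)$. Then
\[
\frac{1}{4\sqrt{\Lambda}}\le M\le\frac{1}{\sqrt{\Lambda}} .
\]
\end{Theorem}
So $\sigma_{ess}(H)=\emptyset$ if and only if $\Lambda=0$, which is the trace normed form of \cite[Theorem 1.1]{RW}.
Theorems 1.1 and 1.3 of \cite{RS2} together give the same lower bound, and the upper bound with an extra factor
$2/(3-\sqrt{5})\approx 2.62$.
\begin{proof}
Let $p=-Jq$, so that $J=qp^*-pq^*$. Let $\mathcal T$ now consist of the pairs $(f,g)\in L^2_H\oplus L^2_H$ for which
\[
f-q\int_0^x p^*Hg+p\int_0^x q^*Hg
\]
is constant, for some representative of $f$. By \eqref{rel}, $\mathcal S$ has finite codimension in $\mathcal T$, so Lemma
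\ref{LWeyl} holds with the same proof.

For the lower bound, assume that $\Lambda, M<\infty$, and put $\Lambda_L=\sup_{x\ge L}xW(x)$. Define $Vg=uq$, where
$u=\int_0^x p^*Hg$, and note that $|u'|^2\le g^*Hg$. From $|u(x)|^2\le 2\int_0^x|uu'|$, Fubini's theorem, and \eqref{hardy}, we obtain
\begin{align*}
\|\chi_{(L,\infty)}Vg\|^2 & \le 2\int_0^{\infty}W(\max\{x,L\})\,|uu'|\, dx \\
& \le 2\Lambda_L\int_0^{\infty}\frac{|u|}{x}\,|u'|\, dx\le 4\Lambda_L\|g\|^2
\end{align*}
for all $L\ge 0$. Thus $V$ is bounded, with $V^*g=p\int_x^{\infty}q^*Hg$, and $V$ is within distance $2\sqrt{\Lambda_L}$ of the
Hilbert--Schmidt operator $\chi_{(0,L)}V$. For $(f,g)\in\mathcal T$, the difference $f-(V+V^*)g$ is constant. Applying this to the Weyl
sequence from Lemma \ref{LWeyl}(a), we find as in Section 3 that $1\le 4M\sqrt{\Lambda_L}$, and we let $L\to\infty$.

For the upper bound, let $0<K<\sqrt{\Lambda}$, and take
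\[
g=\chi_{(a,b)}\,p, \qquad f=q\int_0^x p^*Hg+p\int_x^{\infty}q^*Hg .
\]
On $(b,\infty)$, we have $f=\|g\|^2q$, so $(f,g)\in\mathcal T$. Since $p^*Hp=1-q^*Hq$,
\[
\|f\|^2\ge W(b)\|g\|^4\ge W(b)\bigl(b-a-W(a)\bigr)\|g\|^2 .
\]
For every $a$, we can therefore choose $b$ such that $\|f\|>K\|g\|$. On $(0,a)$, we have $g=0$, and $f$ is a constant multiple of
$p\notin L^2_H$. As in Section 3, the normalized pairs for $a=1,2,\ldots$ thus form a Weyl sequence, and Lemma \ref{LWeyl}(b)
gives $M\le 1/K$.
\end{proof}

\end{document}
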